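\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Existence of Berk-Nash Equilibria in
Misspecified Markov Decision Processes with Infinite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Duanmu, Ghosh and Khan proved that Berk-Nash equilibria exist in
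misspecified Markov decision processes with a compact action space, a compact
or $\sigma$-compact state space, and possibly unbounded payoffs and densities.
Their proofs use nonstandard analysis, and they report knowing no tractable
standard proof in the $\sigma$-compact case. We give a short standard proof of
all three of their existence theorems. The main step is to find one compact
convex set of stationary distributions that contains an optimal response to
every belief. One application of the Kakutani-Fan-Glicksberg theorem then
yields an equilibrium of the original model. The agent's models, her Bellman
equation and the parameter space are never approximated, and several
hypotheses turn out to be unnecessary.
\end{abstract}

\noindent\textit{Journal of Economic Literature} Classification Numbers:
C02, C62, D83

\section{Introduction}

An agent who learns about a dynamic environment often does so through a family
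of models that omits the truth. Her actions determine the data she sees, the
data determine which models fit best, and those models determine her actions.
Building on \citet{berk}, \citet{ep} (hereafter, EP) introduced Berk-Nash
equilibrium for Markov decision processes to describe the steady states of this
loop, and proved existence for finitely many states and actions. Savings
problems, production problems and autoregressions call for infinite spaces and
often for unbounded payoffs. Existence in that generality is due to
\citet{adgk} (hereafter, ADGK).\footnote{Statements and numbering refer to the
arXiv version of ADGK dated July 13, 2023.}

The proof in ADGK transfers EP's theorem to a hyperfinite model and pushes the
result down by means of Loeb measures. A second transfer and push-down handles
noncompact state spaces. The argument occupies about forty lemmas and theorems.
This paper replaces it with four lemmas and one fixed point, and covers all
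three of ADGK's main results:
\begin{enumerate}
\item Theorem \ref{t1}, for a compact state space and possibly unbounded
densities;
\item Theorem \ref{t2}, for a $\sigma$-compact state space and bounded payoffs;
\item Theorem \ref{t3}, for a $\sigma$-compact state space and payoffs of
linear growth.
\end{enumerate}
The theorems are ADGK's, and our contribution is the proof. It uses only
textbook facts about weak convergence, convex separation and fixed points. In
particular, it uses neither EP's theorem nor any lemma of ADGK.

The plan is as follows. Section \ref{env} sets out the environment and the
earlier results, and Section \ref{main} states the theorems. Section
\ref{method} explains where the simplification comes from and credits the ideas
we borrow. Section \ref{proofs} derives the theorems from three lemmas, on
stationarity, belief restriction and optimality, which are proved in the
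Appendix. Section \ref{concl} concludes with an extension.

\section{The Basic Environment}\label{env}

\subsection{Notational and Conceptual Preliminaries}

For a separable metric space $Y$, let $\Delta(Y)$ be the set of Borel
probability measures on $Y$ with the topology of weak convergence, which is
that of the Prokhorov metric. Let $\mathrm{C}_b(Y)$ be the space of bounded
continuous real functions on $Y$. The definitions below are those of ADGK.

\begin{definition}
A \emph{subjective Markov decision process} (SMDP) consists of a
$\sigma$-compact, locally compact metric space $S$ of states, a compact metric
space $X$ of actions, a payoff $\pi:S\times X\times S\to\mathbb{R}$, a discount
factor $\delta\in[0,1)$, a true kernel $Q:S\times X\to\Delta(S)$, and model
kernels $Q_\theta:S\times X\to\Delta(S)$ indexed by $\theta\in\Theta$. The sets
$S$, $X$ and $\Theta$ are nonempty.\footnote{ADGK also list an initial
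distribution $q_0$. It does not enter the definition of equilibrium, and we do
not need it.} The SMDP is \emph{correctly specified} if $Q=Q_\theta$ for some
$\theta$.
\end{definition}

Call $(\theta,s,x)$ \emph{dominated} if $Q(s,x)\ll Q_\theta(s,x)$. In that case
$D_\theta(\cdot|s,x):S\to[0,\infty]$ denotes the density.

\begin{definition}\label{reg}
An SMDP is \emph{regular} if:
\begin{enumerate}[(i),itemsep=0pt]
\item $\Theta$ is a compact metric space;
\item $(s,x)\mapsto Q(s,x)$ is continuous;
\item $(\theta,s,x)\mapsto Q_\theta(s,x)$ is continuous;
\item $D_\theta(s'|s,x)$ is jointly continuous on the set of
$(\theta,s,x,s')$ with $(\theta,s,x)$ dominated;
\item for each compact $S'\subset S$ there is $r>0$ with the following
property: for each $\epsilon>0$ there is $\kappa>0$ such that
\[
\int_E D_\theta(s'|s,x)^{1+r}\,Q_\theta(\dee s'|s,x)<\epsilon
\]
whenever $(\theta,s,x)\in\Theta\times S'\times X$ is dominated and
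$Q_\theta(E|s,x)<\kappa$;
\item there is a dense $\hat\Theta\subset\Theta$ such that every point of
$\hat\Theta\times S\times X$ is dominated;
\item $\pi$ is continuous.
\end{enumerate}
\end{definition}

The relative entropy is
$k(\theta,s,x)=\int\ln D_\theta(s'|s,x)\,Q(\dee s'|s,x)\ge0$ at dominated
points, and $k=\infty$ elsewhere. For $m\in\Delta(S\times X)$, put
\[
K(m,\theta)=\int k(\theta,s,x)\,m(\dee s,\dee x),\qquad
\Theta_Q(m)=\argmin_{\theta\in\Theta}K(m,\theta).
\]
We write $m_S$ for the marginal of $m$ on $S$, and set
$Qf(s,x)=\int f(s')\,Q(\dee s'|s,x)$ and $mQ(E)=\int Q(E|s,x)\,m(\dee s,\dee x)$.
The measure $m$ is \emph{stationary} if $m_S=mQ$.

A belief $\nu\in\Delta(\Theta)$ determines the kernel
$\bar Q_\nu=\int Q_\theta\,\nu(\dee\theta)$ and the Bellman equation
\begin{equation}\label{bell}
V(s)=\max_{x\in X}\int\{\pi(s,x,s')+\delta V(s')\}\,\bar Q_\nu(\dee s'|s,x).
\end{equation}
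The solution is sought among bounded Borel functions when $\pi$ is bounded, and
among Borel functions of at most linear growth in the setting of Theorem
\ref{t3}. Lemma \ref{opt} shows that it exists and is unique. An action is
\emph{optimal at $s$ given $\nu$} if it attains the maximum in \eqref{bell}.

\begin{definition}
A measure $m\in\Delta(S\times X)$ is a \emph{Berk-Nash equilibrium} if, for
some $\nu\in\Delta(\Theta)$:
\begin{enumerate}[(i),itemsep=0pt]
\item \textbf{Optimality}: $x$ is optimal at $s$ given $\nu$ for each $(s,x)$
in the support of $m$;
\item \textbf{Belief Restriction}: $\nu(\Theta_Q(m))=1$;
\item \textbf{Stationarity}: $m_S=mQ$.
\end{enumerate}
\end{definition}

\subsection{Antecedent Results}

EP prove existence for finite $S$ and $X$ by applying the
Kakutani-Fan-Glicksberg theorem to a correspondence in which the belief is one
of the coordinates. \citet{ghosh} gives an order-theoretic proof for compact
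Euclidean spaces under additional monotonicity assumptions. \citet{zh} treat
finite spaces under ergodicity and convexity assumptions. The only earlier
proof we know of the theorems below is that of ADGK.

\section{The Main Results}\label{main}

\begin{theorem}\label{t1}
If $S$ is compact and the SMDP is regular, then a Berk-Nash equilibrium exists.
\end{theorem}

For noncompact $S$ we use ADGK's eight assumptions, with their numbering.
Assumptions \ref{a1} and \ref{a4} appear in weakened form, because the proof
does not need the remaining clauses.\footnote{In Assumption \ref{a1}, ADGK also
require $q_0(S_n)>0$, a uniform positive lower bound on $Q(S_n|s,x)$, and the
same lower bound and boundary condition for every $Q_\theta$. In Assumption
\ref{a4}, they also require $\theta_0$ to be the unique minimizer, both in the
SMDP and in each of its truncations. For Theorems \ref{t2} and \ref{t3} they
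further take the densities to be finite everywhere.}

\begin{assumption}\label{a1}
There are nonempty compact sets $S_1\subset S_2\subset\cdots$ with union $S$
such that $Q(S_n|s,x)>0$ and $Q(\partial S_n|s,x)=0$ for all $n$ and all
$(s,x)\in S_n\times X$.
\end{assumption}

Define the truncated kernel $Q^n:S_n\times X\to\Delta(S_n)$ by
$Q^n(E|s,x)=Q(E|s,x)/Q(S_n|s,x)$ for Borel $E\subset S_n$.

\begin{assumption}[Tightness]\label{a2}
The set $\cR=\{m_S: n\ge1,\ m\in\Delta(S_n\times X),\ m_S=mQ^n\}$ is tight in
$\Delta(S)$.
\end{assumption}

\begin{assumption}[Uniform integrability]\label{a3}
For each $\epsilon>0$ there is $\kappa>0$ such that
$\int_E k(\theta,s,x)\,m(\dee s,\dee x)<\epsilon$ whenever
$\theta\in\hat\Theta$, $m$ is stationary and $m(E)<\kappa$.
\end{assumption}

\begin{assumption}[Common minimizer]\label{a4}
Some $\theta_0\in\Theta$ minimizes $k(\cdot,s,x)$ for all $(s,x)\in S\times X$.
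\end{assumption}

\begin{assumption}[Boundedness]\label{a5}
The payoff $\pi$ is bounded.
\end{assumption}

\begin{theorem}\label{t2}
Let a regular SMDP satisfy Assumptions \ref{a1}, \ref{a2} and \ref{a5}. If it
is correctly specified, or satisfies Assumption \ref{a3} or Assumption
\ref{a4}, then a Berk-Nash equilibrium exists.
\end{theorem}

In the remaining assumptions, $S$ lies in a normed space and carries the metric
of the norm.

\begin{assumption}[State-boundedness]\label{a6}
For some $A,B>0$, we have $|\pi(s,x,s')|\le A+B\max\{\|s\|,\|s'\|\}$ for all
$s,x,s'$.
\end{assumption}

\begin{assumption}[Fold-boundedness]\label{a7}
For some $C,\rho>0$ with $\delta\rho<1$, we have
$\int\|s'\|\,Q_\theta(\dee s'|s,x)\le C+\rho\|s\|$ for all
$\theta,s,x$.\footnote{ADGK take $\rho=D/((1+\delta)B+\delta D)$ for a constant
$D>0$. Every such $\rho$ satisfies $\delta\rho<1$.}
\end{assumption}

\begin{assumption}[W-continuity]\label{a8}
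Each $Q_\theta(s,x)$ has a finite first moment, and
$(\theta,s,x)\mapsto Q_\theta(s,x)$ is continuous for the $1$-Wasserstein
metric.
\end{assumption}

\begin{theorem}\label{t3}
Theorem \ref{t2} remains true when Assumption \ref{a5} is replaced by
Assumptions \ref{a6}, \ref{a7} and \ref{a8}.
\end{theorem}

\section{Methodological Contribution}\label{method}

ADGK first find an equilibrium of an approximating SMDP and then remove the
approximation. The models, the value function and the divergence must all be
carried through that second step, with the states and the parameters
approximated together. Most of their work goes into this.

We take the limit first and the fixed point second. Truncation serves only to
show that, if a closed set of state-action pairs allows some action at every
state, then it carries a stationary measure belonging to a fixed compact convex
set $\cP$. That statement involves the true kernel alone. With $\cP$ in hand,
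the fixed point can be taken in $\cP\times\Delta(\Theta)$, using the exact value
function and the exact divergence. Two further observations supply the
continuity that this requires. First, conditions (v) and (vi) of regularity
together force \emph{every} point to be dominated, so $k$ is finite and
continuous. Second, the belief can be treated as a state variable that never
moves. A single contraction then gives both the value function and its
continuity in the belief.

The individual devices are not new. Making the belief a coordinate of the fixed
point is EP's idea. Taking state-action distributions as the unknown, with
optimality as a condition on the support, follows \citet{jr}. The existence of
a stationary measure on a compact set is a version of a result of \citet{dgmm},
and our proof of it by separation is in the spirit of \citet{hs} and
\citet{werner}. The use of tightness to extract a limit of truncated stationary
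measures is ADGK's. Weighted norms in dynamic programming go back to
\citet{lippman} and \citet{wessels}; for continuity of value functions in a
parameter, see \citet{dms}.

\section{Proofs of the Main Results}\label{proofs}

\subsection{Preliminaries on Weak Convergence}

We use the following facts about separable metric spaces
\citep[Sections 2 and 5]{bill}. Suppose $\mu_j\to\mu$ in $\Delta(Y)$. By the
portmanteau theorem, $\limsup\mu_j(E)\le\mu(E)$ for closed $E$;
$\liminf\int f\,\dee\mu_j\ge\int f\,\dee\mu$ for lower semicontinuous
$f:Y\to[0,\infty]$; and $\int f\,\dee\mu_j\to\int f\,\dee\mu$ for bounded Borel
$f$ that is continuous at $\mu$-almost every point. Products of weakly
convergent sequences converge weakly. By Prokhorov's theorem, a closed tight
subset of $\Delta(Y)$ is compact.

We also use the Kakutani-Fan-Glicksberg theorem \citep[Corollary 17.55]{ab}: a
correspondence from a nonempty compact convex subset of a locally convex
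Hausdorff space to itself has a fixed point if its graph is closed and its
values are nonempty and convex. The finite signed measures on $Y$ form such a
space under the topology induced by $\mathrm{C}_b(Y)$.

\begin{lemma}\label{int}
Let $Y$ and $Z$ be separable metric spaces, let $z\mapsto\mu_z\in\Delta(Y)$ be
continuous on $Z$, and write $I_f(z)=\int f(z,y)\,\mu_z(\dee y)$.
\begin{enumerate}[(a),itemsep=0pt]
\item If $f:Z\times Y\to[0,\infty]$ is lower semicontinuous, so is $I_f$.
\item If $f$ and $h$ are real and continuous, $|f|\le h$, and $I_h$ is finite
and continuous, then $I_f$ is continuous. In particular, $I_f$ is continuous
for bounded continuous $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $I_f(z)$ is the integral of $f$ against the product of $\mu_z$ with
the point mass at $z$. This product is continuous in $z$, so the portmanteau
theorem gives (a). For (b), apply (a) to $h+f$ and $h-f$, and subtract $I_h$.
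\end{proof}

\subsection{The Fixed Point}

Each of the next three lemmas concerns a regular SMDP and deals with one
equilibrium condition.

\begin{lemma}[Stationarity]\label{stat}
Under Assumptions \ref{a1} and \ref{a2}, there is a tight, compact, convex set
$\cP$ of stationary measures with the following property: if
$F\subset S\times X$ is closed and projects onto $S$, then $m(F)=1$ for some
$m\in\cP$.
\end{lemma}

\begin{lemma}[Belief Restriction]\label{bel}
(a) The function $k$ is finite and continuous on $\Theta\times S\times X$.
(b) Under Assumption \ref{a3}, $K$ is finite and continuous on
$\cP\times\Theta$ for every tight set $\cP$ of stationary measures.
\end{lemma}

\begin{lemma}[Optimality]\label{opt}
Under Assumption \ref{a5}, or under Assumptions \ref{a6}--\ref{a8}, equation
\eqref{bell} has a unique solution for each $\nu$. There is a continuous
$g:\Delta(\Theta)\times S\times X\to[0,\infty)$ such that $g(\nu,s,x)=0$ exactly
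when $x$ is optimal at $s$ given $\nu$, and such an $x$ exists for every
$(\nu,s)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorems \ref{t2} and \ref{t3}}]
Take $\cP$ from Lemma \ref{stat} and $g$ from Lemma \ref{opt}, and put
\[
a(m,\nu)=\int g(\nu,s,x)\,m(\dee s,\dee x).
\]
The set $F_\nu=\{(s,x):g(\nu,s,x)=0\}$ is closed and projects onto $S$. We have
$a(m,\nu)=0$ if and only if $m(F_\nu)=1$, that is, if and only if $(m,\nu)$
satisfies optimality. By Lemma \ref{stat},
\begin{equation}\label{resp}
\text{for every }\nu\in\Delta(\Theta)\text{ there is }m\in\cP
\text{ with }a(m,\nu)=0.
\end{equation}

Suppose Assumption \ref{a4} holds. This covers correct specification, since $k$
vanishes at the true parameter. Then $\theta_0\in\Theta_Q(m)$ for every $m$, so
\eqref{resp}, with $\nu$ the point mass at $\theta_0$, gives an equilibrium.

Suppose instead that Assumption \ref{a3} holds. On $\cP\times\Delta(\Theta)$,
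put
\[
b(m,\nu)=\int K(m,\theta)\,\nu(\dee\theta)-\min_{\theta\in\Theta}K(m,\theta).
\]
By Lemma \ref{bel}(b) and the compactness of $\Theta$, the minimum is attained,
finite and continuous in $m$. We have $b(m,\nu)=0$ if and only if $(m,\nu)$
satisfies belief restriction. Both $a$ and $b$ are nonnegative, and both are
lower semicontinuous by Lemma \ref{int}(a), so their zero sets are closed.
Hence the correspondence
\[
\Phi(m,\nu)=\{m'\in\cP:a(m',\nu)=0\}\times\{\nu'\in\Delta(\Theta):b(m,\nu')=0\}
\]
on the compact convex set $\cP\times\Delta(\Theta)$ has a closed graph. Its
values are convex. They are nonempty by \eqref{resp} and because
$\Theta_Q(m)\ne\emptyset$. The Kakutani-Fan-Glicksberg theorem gives
$(m,\nu)\in\Phi(m,\nu)$. This pair satisfies optimality and belief restriction,
and $m$ is stationary because $m\in\cP$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
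With $S_n=S$ for all $n$, Assumptions \ref{a1} and \ref{a2} hold. The payoff is
bounded by compactness. So is $k$, by Lemma \ref{bel}(a), and this gives
Assumption \ref{a3}. Apply Theorem \ref{t2}.
\end{proof}

\section{Concluding Remarks}\label{concl}

Lemma \ref{bel}(a) shows that regularity excludes parameters with infinite
divergence, although natural models contain them. If the truth is a fair coin
and the models are the coins of bias $\theta\in[0,1]$, then the SMDP is regular
in EP's sense but violates condition (v). The proof adapts to such models,
because Lemmas \ref{stat} and \ref{opt} do not use conditions (iv)--(vi).

Under Assumption \ref{a4}, or under correct specification, those three
conditions can therefore be dropped. Otherwise they can be replaced, together
with Assumption \ref{a3}, by the requirement that for some
$\hat\Theta\subset\Theta$:
\begin{quote}
$K(\cdot,\theta)$ is finite and continuous on $\cP$ for each
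$\theta\in\hat\Theta$, and
$\inf_{\hat\Theta}K(m,\cdot)=\inf_{\Theta}K(m,\cdot)$ for each $m\in\cP$.
\end{quote}
Indeed, relative entropy on a Polish space, such as $S$, is jointly lower
semicontinuous under weak convergence \citep[Lemma 1.4.3]{de}. So $k$ is lower
semicontinuous, and so is $K$ by Lemma \ref{int}(a). The minimum of
$K(m,\cdot)$ is thus attained. It is finite and upper semicontinuous in $m$,
being an infimum of continuous functions. Hence $b$ is still lower
semicontinuous, and the fixed point argument is unchanged. In EP's finite
setting the requirement holds, since $K(\cdot,\theta)$ is finite and linear for
$\theta$ in the dense set $\hat\Theta$, and $K(m,\cdot)$ is continuous with
values in $[0,\infty]$. So the same proof also yields EP's theorem.

\appendix
\section{Appendix}

\subsection{Stationarity}

\begin{proof}[\textbf{Proof of Lemma \ref{stat}}]
\emph{Step 1: the set $\cP$.} By Assumption \ref{a2}, there are compact sets
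$L_j\subset S$ with $\mu(L_j)\ge1-1/j$ for all $\mu\in\cR$ and $j\ge1$. The set
\[
\cT=\{m\in\Delta(S\times X):m(L_j\times X)\ge1-1/j\text{ for all }j\}
\]
is convex, closed and tight, hence compact. Let $\cP$ be the set of its
stationary elements. Stationarity means that
$\int f\,\dee m_S=\int Qf\,\dee m$ for all $f\in\mathrm{C}_b(S)$, and $Qf$ is
bounded and continuous by (ii). So $\cP$ is closed and convex.

\emph{Step 2: a stationary measure for each truncation.} Let $F$ be as in the
statement, fix $n$, and let $F_n$ be the nonempty compact set
$F\cap(S_n\times X)$. If $f\in\mathrm{C}_b(S_n)$ is extended by zero, it is
continuous off $\partial S_n$. By (ii), Assumption \ref{a1} and the portmanteau
theorem, $Q^nf=Q(f\one_{S_n})/Q\one_{S_n}$ is therefore continuous on
$S_n\times X$. It follows that $m\mapsto m_S-mQ^n$ is a continuous affine map
from $\Delta(F_n)$ to the signed measures on $S_n$, so its image is compact and
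convex. If the image omitted $0$, the Hahn-Banach separation theorem would give
$f\in\mathrm{C}_b(S_n)$ with
\[
\int\{f(s)-Q^nf(s,x)\}\,m(\dee s,\dee x)<0\qquad
\text{for all }m\in\Delta(F_n).
\]
Choose $s$ that maximizes $f$ on $S_n$, and then $x$ with $(s,x)\in F$. The
point mass at $(s,x)$ violates the inequality. Hence some $m_n\in\Delta(F_n)$
satisfies $(m_n)_S=m_nQ^n$.

\emph{Step 3: the limit.} Each $(m_n)_S$ is in $\cR$, so $m_n\in\cT$. Along a
subsequence, $m_n\to m\in\cT$, and $m(F)=1$ because $F$ is closed. It remains
to show that $m$ is stationary. Let $U_\ell$ be the interior of $S_\ell$, and
let $f\in\mathrm{C}_b(S)$ be nonnegative. For $n\ge\ell$,
\[
\int f\,\dee(m_n)_S=\int Q^nf\,\dee m_n\ge\int Q(f\one_{U_\ell})\,\dee m_n .
\]
The function $Q(f\one_{U_\ell})$ is lower semicontinuous by Lemma \ref{int}(a).
Letting $n\to\infty$ along the subsequence therefore gives
$\int f\,\dee m_S\ge\int Q(f\one_{U_\ell})\,\dee m$.

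For fixed $(s,x)$ and all large $\ell$ we have $s\in S_\ell$, so Assumption
\ref{a1} gives $Q(U_\ell|s,x)=Q(S_\ell|s,x)\to1$. Thus $Q(f\one_{U_\ell})$
increases pointwise to $Qf$, and monotone convergence yields
$\int f\,\dee m_S\ge\int Qf\,\dee m$. Adding constants extends this inequality
to all $f\in\mathrm{C}_b(S)$. Applying it to $-f$ as well gives equality.
\end{proof}

\subsection{Belief Restriction}

\begin{proof}[\textbf{Proof of Lemma \ref{bel}}]
(a) We omit the arguments $(s,x)$ from the kernels and densities.

\emph{Step 1: every $(\theta,s,x)$ is dominated.} Take
$\theta_j\in\hat\Theta$ with $\theta_j\to\theta$, and let $E$ be closed with
$Q_\theta(E)=0$. By (iii) and the portmanteau theorem, $Q_{\theta_j}(E)\to0$.
Condition (v) with $S'=\{s\}$, and the inequality $t\le1+t^{1+r}$, now give
\[
Q(E)=\int_E D_{\theta_j}\,\dee Q_{\theta_j}
\le Q_{\theta_j}(E)+\int_E D_{\theta_j}^{1+r}\,\dee Q_{\theta_j}\longrightarrow0 .
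\]
A Borel probability measure on a metric space is inner regular with respect to
closed sets, so $Q\ll Q_\theta$.

\emph{Step 2: continuity.} Let $\phi(t)=t\ln t$ with $\phi(0)=0$, so that
$k=\int\phi(D_\theta)\,\dee Q_\theta$. For $M\ge1$, put
$k_M=\int\phi(\min\{D_\theta,M\})\,\dee Q_\theta$. By Step 1 and (iv), the
integrand is bounded and continuous on all of $\Theta\times S\times X\times S$.
So $k_M$ is continuous, by (iii) and Lemma \ref{int}(b).

Fix a compact $S'\subset S$ and its exponent $r$ from (v). Given $\epsilon>0$,
take $\kappa$ from (v) and let $M>\max\{1,1/\kappa\}$. Markov's inequality gives
$Q_\theta(D_\theta>M)\le1/M<\kappa$. Since $0\le\phi(t)\le t^{1+r}/r$ for
$t\ge1$, we have on $\Theta\times S'\times X$
\[
0\le k-k_M\le\frac1r\int_{\{D_\theta>M\}}D_\theta^{1+r}\,\dee Q_\theta
<\frac{\epsilon}{r}.
\]
Thus $k_M\to k$ uniformly on compact sets, and $k$ is finite and continuous.

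(b) Given $\epsilon>0$, take $\kappa$ from Assumption \ref{a3}. By tightness,
there is a compact $L\subset S$ such that $E=(S\setminus L)\times X$ has
$m(E)<\kappa$ for all $m\in\cP$. Then $\int_E k(\theta,\cdot)\,\dee m\le\epsilon$
for all $m\in\cP$ and $\theta\in\hat\Theta$. The bound extends to all
$\theta\in\Theta$ by density, part (a) and Fatou's lemma. If $M$ bounds $k$ on
$\Theta\times L\times X$, then on $\cP\times\Theta$
\[
0\le K(m,\theta)-\int\min\{k(\theta,\cdot),M\}\,\dee m
\le\int_E k(\theta,\cdot)\,\dee m\le\epsilon .
\]
The truncated integral is continuous in $(m,\theta)$ by Lemma \ref{int}(b). So
$K$ is a uniform limit of real continuous functions on $\cP\times\Theta$.
\end{proof}

\subsection{Optimality}

\begin{proof}[\textbf{Proof of Lemma \ref{opt}}]
\emph{Step 1: a weight.} We claim that there are a continuous
$w:S\to[1,\infty)$ and constants $c,\lambda$ with $\delta\lambda<1$ such that
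$Q_\theta w(s,x)$ is continuous in $(\theta,s,x)$ and
\begin{equation}\label{weight}
Q_\theta w(s,x)\le\lambda w(s),\qquad |\pi(s,x,s')|\le c\,(w(s)+w(s')).
\end{equation}
Under Assumption \ref{a5}, take $w=1$, $\lambda=1$ and $c=\sup|\pi|$. Under
Assumptions \ref{a6}--\ref{a8}, choose $\lambda>\max\{1,\rho\}$ with
$\delta\lambda<1$, and then $M\ge1$ with $M+C\le\lambda M$. Put $w(s)=M+\|s\|$
and $c=A+B$. Assumptions \ref{a6} and \ref{a7} give \eqref{weight}. Since $w$ is
$1$-Lipschitz, Assumption \ref{a8} gives the continuity of $Q_\theta w$.

\emph{Step 2: a contraction.} Let $\mathcal{B}$ be the Banach space of
continuous $v:\Delta(\Theta)\times S\to\mathbb{R}$ for which
$\|v\|_w=\sup|v(\nu,s)|/w(s)$ is finite. For $v\in\mathcal{B}$, put
\[
H_v(\nu,s,x)=\int_\Theta\int_S\{\pi(s,x,s')+\delta v(\nu,s')\}\,
Q_\theta(\dee s'|s,x)\,\nu(\dee\theta).
\]
With $c'=c+\|v\|_w$, the integrand is at most $c'(w(s)+w(s'))$ in absolute
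value. By Lemma \ref{int}(b) and Step 1, the inner integral is continuous in
$(\nu,\theta,s,x)$, and its absolute value is at most $c'(1+\lambda)w(s)$. A
second use of Lemma \ref{int}(b), with this bound as $h$, shows that $H_v$ is
continuous.

As $X$ is compact, $Tv(\nu,s)=\max_xH_v(\nu,s,x)$ defines an element of
$\mathcal{B}$. By \eqref{weight},
\[
\|Tv-Tv'\|_w\le\delta\lambda\,\|v-v'\|_w ,
\]
so $T$ has a fixed point $V$ by Banach's theorem. For each $\nu$, the function
$V(\nu,\cdot)$ solves \eqref{bell}. The same estimate with $\nu$ held fixed
shows that it is the only Borel solution bounded by a multiple of $w$. The
function $g(\nu,s,x)=V(\nu,s)-H_V(\nu,s,x)$ has the required properties.
\end{proof}

\end{document}
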